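\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathbf b}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{trace}

\title[Sharp solvability of singular Abreu equations]{Sharp solvability conditions for singular Abreu equations with lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the second boundary value problem for the singular Abreu equation
$U^{ij}D_{ij}w=-\dv(DF(Du))+Q(x,u,Du)$, $w=(\det D^2u)^{-1}$. Kim, Le, Wang and Zhou solved it for convex $F\in W^{2,r}_{\loc}$ and nonpositive $Q(x,u)$, and for certain drifts when $F$ is quadratic. We replace their convexity and sign assumptions by growth conditions with optimal exponent, and we allow Lipschitz $F$. For radial convex $F$ in the plane, the problem is solvable for all bounded drifts and sources if and only if $\int^\infty F(te_1)t^{-3}dt=\infty$. For the $q$-Laplace model we determine exactly the dimensions, exponents and signs for which a solution always exists. We also treat the Rochet--Chon\'e model with variable density and show that a drift can destroy uniqueness.
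\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

Let $\Om\subset\R^n$ ($n\geq2$) be a bounded, smooth, uniformly convex domain. We ask for which $F$ and $Q$ there is a uniformly convex solution $u$ of the second boundary value problem
\begin{equation}\label{P}
\left\{\begin{alignedat}{2}
U^{ij}D_{ij}w&=-\dv(DF(Du))+Q(x,u,Du)&\quad&\text{in }\Om,\\
w&=(\det D^2u)^{-1}&&\text{in }\Om,\\
u&=\varphi,\qquad w=\psi&&\text{on }\p\Om.
\end{alignedat}\right.
\end{equation}
Here $U=(U^{ij})$ is the cofactor matrix of $D^2u$ and repeated indices are summed. The model equation is
\begin{equation}\label{model}
U^{ij}D_{ij}w=-\gamma\Delta_qu+\bb(x)\cdot Du+c(x),\qquad \Delta_qu=\dv(|Du|^{q-2}Du),\quad q>1 .
\end{equation}
For a right-hand side depending only on $x$, this is Abreu's equation \cite{Ab}. Following Carlier--Radice \cite{CR}, Le \cite{L2} introduced right-hand sides containing $D^2u$. They appear when the convexity constraint in a variational problem is replaced by the penalty $-\e\int\log\det D^2u$. The main example is the Rochet--Chon\'e model \cite{RC} with density of agents $a(x)$. Its Lagrangian $a(x)(|Du|^q/q-x\cdot Du+u)$ produces the right-hand side
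\begin{equation}\label{RC}
-\dv\big(a|Du|^{q-2}Du\big)+\dv(ax)+a .
\end{equation}

Throughout, $\varphi\in C^5(\bom)$, $\psi\in C^3(\bom)$, $\min_{\p\Om}\psi>0$, and $p,r>n$. The function $Q(x,z,\xi)$ is measurable in $x$ and continuous in $(z,\xi)$, and $\sup_{|z|+|\xi|\le R}|Q(\cdot,z,\xi)|\in L^p(\Om)$ for all $R$. Unless stated otherwise, a \emph{solution} is a uniformly convex solution in $W^{4,s}(\Om)$ for some $s>n$.

\subsection{Previous results and difficulties}
For $F=0$ and $Q=c(x)\in L^p$, the problem was solved by Le \cite{L1}, after work of Trudinger--Wang \cite{TW1,TW2}, Chau--Weinkove \cite{CW} and others. Singular right-hand sides were treated in the plane in \cite{L2,L3,LZ}, and under smallness or symmetry assumptions in \cite{L4}. The closest work to ours is that of Kim, Le, Wang and Zhou \cite{KLWZ}. Their Theorems 1.1--1.3 give solvability in the following cases:
\begin{enumerate}
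\item[(a)] $F\in W^{2,r}_{\loc}(\R^n)$ is convex and $Q=c(x,z)\le0$;
\item[(b)] $n\geq3$, $F=|\xi|^2/2$, and $Q=\bb\cdot\xi+c(x)$ with $\bb\in L^\infty$, $c\in L^p$, $p>2n$;
\item[(c)] $n=2$, $F=|\xi|^2/2$, and $Q=\bb\cdot\xi+c(x)$ with $c\in L^p$, $\bb\in C^1$, $\dv\bb\le32/\operatorname{diam}(\Om)^2$.
\end{enumerate}
They also allow small planar drifts. They ask whether $\bb$ may be merely continuous in (c), and whether solutions are unique when $\bb\ne0$ \cite[Remarks 7.2 and 1.6]{KLWZ}.

Later work has strengthened the H\"older theory for $w$; see \cite{L5,CWZ,GL,CGLWZ}. It has been applied to the Rochet--Chon\'e model with quadratic cost \cite{L5} and to further Abreu type equations \cite{GL}. The restrictions in (a)--(c), however, come from an earlier step, the bound for $Du$. In (a) this bound follows from the minimum principle for $w$, which needs a nonpositive right-hand side. In (b) and (c) it depends on the special form of $\Delta u$.

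\subsection{Statements of the main results}
Let $g\in L^p(\Om)$ be nonnegative, and let $\sigma:[0,\infty)\to[0,\infty)$ be nondecreasing with
\[\sigma(t)=o(t^{n-1})\quad\text{as }t\to\infty .\]

\begin{thm}[Solvability without sign or convexity conditions]\label{T1}
Let $n\geq2$ and $F=F_0+F_1$, where $F_0:\R^n\to\R$ is convex and $F_1$ is locally Lipschitz. Assume
\[|DF_1(\xi)|\le\sigma(|\xi|),\qquad Q(x,z,\xi)\le g(x)\,\sigma(|z|+|\xi|).\]
\begin{enumerate}
\item[(i)] There is a uniformly convex $u\in\bigcap_{s<\infty}W^{3,s}(\Om)$ solving \eqref{P} in the sense of distributions, with left-hand side $D_i(U^{ij}D_jw)$.
\item[(ii)] If $F\in W^{2,r}_{\loc}(\R^n)$, then $u\in W^{4,\min\{p,r\}}(\Om)$.
\item[(iii)] If $F\in C^{2,\alpha}_{\loc}$ and $Q\in C^\alpha_{\loc}(\bom\times\R\times\R^n)$ with $0<\alpha<1$, then $u\in C^{4,\alpha}(\bom)$.
\end{enumerate}
\end{thm}

This contains (a) and (b). It covers every convex $F$, including $|\xi|$, every $c\in L^p$ of any sign, and, when $n\geq3$, every $\bb\in L^p$. In neither hypothesis can $o(t^{n-1})$ be weakened to $O(t^{n-1})$; see Propositions \ref{concave} and \ref{zgrowth}. In the plane a drift has exactly the critical growth, and solvability then depends on $F$.

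\begin{thm}[Sharp criterion for drifts in two dimensions]\label{T2}
Let $n=2$ and $F\in W^{2,r}_{\loc}(\R^2)$.
\begin{enumerate}
\item[(i)] Suppose $F$ is convex and $F(\xi)\geq\Phi(|\xi|)-C$, where $\Phi\geq0$ is convex, $\Phi(0)=0$, and $\int_1^\infty\Phi(t)t^{-3}dt=\infty$. If $Q\le\Lambda|\xi|+g(x)$ for some constant $\Lambda$, then \eqref{P} has a solution in $W^{4,\min\{p,r\}}(\Om)$.
\item[(ii)] Suppose $F$ is convex or concave and $\int_1^\infty t^{-3}\max_{|\xi|\le t}|F|\,dt<\infty$. Then there are $\bb\in C_c^\infty(B_1;\R^2)$ and a constant $c$ such that \eqref{P}, with $Q=\bb\cdot\xi+c$, $\Om=B_1$, $\varphi=0$ and $\psi=1$, has no solution.
\end{enumerate}
In particular, for radial convex $F$ the problem is solvable for all $\Om,\varphi,\psi$, all $\bb\in L^\infty$ and all $c\in L^p$ if and only if $\int_1^\infty F(te_1)t^{-3}dt=\infty$.
\end{thm}

Thus in (c) it suffices that $\bb$ be bounded. For the model equation we obtain a complete answer.

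\begin{thm}[The full range for the model equation]\label{T3}
Let $n\geq2$, $q>1$ and $\gamma\in\R$. The second boundary value problem for \eqref{model} has a solution for all $\Om,\varphi,\psi$, all $\bb\in L^\infty$ and all $c\in L^p$ if and only if one of the following holds:
\[\text{\rm(i) } n\geq3,\ \gamma\geq0;\qquad\text{\rm(ii) } n\geq3,\ \gamma<0,\ q<n;\qquad\text{\rm(iii) } n=2,\ \gamma>0,\ q\geq2 .\]
If only $\bb\equiv0$ is allowed, the necessary and sufficient condition is that $\gamma\geq0$ or $q<n$.
\end{thm}

\begin{thm}[Variable density]\label{T4}
Let $n\geq2$ and $q>1$, and let $a>0$ be Lipschitz on $\bom$. If $Q\le\Lambda|\xi|^{q-1}+g(x)\sigma(|z|+|\xi|)$ for some constant $\Lambda$, then the second boundary value problem with right-hand side $-\dv(a|Du|^{q-2}Du)+Q(x,u,Du)$ has a solution. This applies in particular to \eqref{RC}.
\end{thm}

\begin{rem}
Proposition \ref{nonuniq} shows that uniqueness fails for smooth $\bb$ and $c$. We do not settle the case of nonradial planar $F$ lying between (i) and (ii) of Theorem \ref{T2}, nor the case of a vanishing density in Theorem \ref{T4}.
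\end{rem}

\subsection{On the proofs of the main results}
Testing the equation with $u$ minus a fixed convex function gives an $L^n(\p\Om)$ bound for $u_\nu$; this is the method of \cite{CW,L1,L2}. We test instead with $(\varphi+M\rho-u)^+$, where $\rho$ is a defining function of $\Om$. This controls the set where $u_\nu$ is large by the volume of the set where $u<\varphi+M\rho$. Convexity gives a superlinear estimate in the other direction. De Giorgi's iteration then bounds $\|Du\|_{L^\infty}$ linearly by $\|u\|_{L^\infty}$, with no prior information on $w$.

The criterion in Theorem \ref{T2} is of Keller--Osserman type. It decides whether the slope of $u$ can grow without bound across layers of small total area. Once $Du$ is bounded, we use the Legendre transform as in \cite{L1,LZ,KLWZ}, known H\"older estimates, and degree theory.

Section \ref{S2} contains the integral inequalities and Section \ref{S3} the gradient estimate. Existence is proved in Sections \ref{S4} and \ref{S5}, and nonexistence in Section \ref{S6}. Section \ref{S7} gives two further examples.

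\section{Integral inequalities for singular Abreu equations}\label{S2}

In Sections \ref{S2} and \ref{S3}, $u\in W^{4,s}(\Om)\subset C^3(\bom)$, $s>n$, is any uniformly convex function with $u=\varphi$ and $w\geq\psi_0>0$ on $\p\Om$. We write
\[f=U^{ij}D_{ij}w,\qquad (u^{ij})=(D^2u)^{-1}=wU,\qquad h=\|u\|_{L^\infty},\qquad L=1+\|Du\|_{L^\infty}.\]
Note that $h\le CL$. Let $\nu$ be the outer unit normal and $U^{\nu\nu}=U^{ij}\nu_i\nu_j$. Since $U$ is divergence free, two integrations by parts give
\begin{equation}\label{ibp}
\int_\Om u^{ij}D_{ij}\phi=\int_\Om f\phi+\int_{\p\Om}wU^{\nu\nu}\phi_\nu\qquad\text{for }\phi\in C^2(\bom)\text{ with }\phi|_{\p\Om}=0 .
\end{equation}

\begin{lem}[Convex competitors]\label{comp}
If $v$ is convex and $u-v$ has compact support in $\Om$, then $\int_\Om f(u-v)\le n\,|\operatorname{supp}(u-v)|$.
\end{lem}
\begin{proof}
Apply \eqref{ibp} to the mollification $u_\e-v_\e$. On its support, $u^{ij}D_{ij}(u_\e-v_\e)\le u^{ij}D_{ij}u_\e$, and the right side tends to $n$ uniformly.
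\end{proof}

Fix a uniformly convex defining function $\rho_0\in C^\infty(\bom)$, so that $\rho_0<0$ in $\Om$, while $\rho_0=0$ and $D\rho_0\ne0$ on $\p\Om$. Adding a multiple of $\rho_0$ to $\varphi$, we assume that $\varphi$ is convex. For any such defining function $\rho$, put
\[K=\frac{u-\varphi}{\rho}\in C^2(\bom),\qquad\zeta_M=(\varphi+M\rho-u)^+=|\rho|(K-M)^+ .\]

\begin{lem}[Boundary inequalities]\label{bdr}
There are $c,C>0$, depending only on $\Om,\rho,\varphi,\psi_0$, such that
\begin{align}
c\int_{\p\Om}(K^+)^{n-1}(K-M)^+&\le n\,|\{K>M\}|+\int_\Om f\zeta_M&&\text{for }M\geq0,\label{cacc}\\
(K(x)-K(z))\,|\rho(x)|&\le C(1+K^+(z))\,|x-z|^2&&\text{for }x\in\Om,\ z\in\p\Om .\label{cap}
\end{align}
\end{lem}
\begin{proof}
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,M]$ and $0\le\chi'\le1$. Then $\chi(t)\le t\chi'(t)$. The function $\phi=\rho\chi(K)$ satisfies
\[D^2\phi=\chi'D^2(u-\varphi)+(\chi-K\chi')D^2\rho+\rho\chi''DK\otimes DK\le\chi'(K)D^2u .\]
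Hence \eqref{ibp} gives
\[\int_{\p\Om}wU^{\nu\nu}\rho_\nu\chi(K)\le n|\{K>M\}|+\int_\Om f|\rho|\chi(K).\]
On tangent spaces of $\p\Om$ we have $D^2u=D^2\varphi+KD^2\rho$. The determinant of this restriction is $U^{\nu\nu}$, so $U^{\nu\nu}\geq c(K^+)^{n-1}$. Letting $\chi\to(t-M)^+$ uniformly proves \eqref{cacc}.

For \eqref{cap}, insert $u=\varphi+K\rho$ and $Du(z)=D\varphi(z)+K(z)D\rho(z)$ into $u(x)\geq u(z)+Du(z)\cdot(x-z)$. This gives $(K(x)-K(z))|\rho(x)|\le R_\varphi+K(z)R_\rho$, where $R_\varphi,R_\rho\in[0,C|x-z|^2]$ are the first order Taylor remainders of $\varphi$ and $\rho$ at $z$.
\end{proof}

\section{A gradient estimate for supersolutions}\label{S3}

\begin{prop}[Gradient estimate]\label{grad}
Let $q\geq2$, $\lambda\geq0$ and $\Lambda\geq1$. Suppose that, for some $\mathbf E\in C^1(\bom;\R^n)$ and $G\in L^n(\Om)$,
\[f\le\lambda(\Lambda L^{q-1}-\Delta_qu)+\dv\mathbf E+G,\qquad\|\mathbf E\|_{L^\infty}+\|G\|_{L^n}\le\Lambda L^{n-1}.\]
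Then $L\le C(1+h)$, where $C$ depends only on $n,q,\Lambda,\Om,\varphi,\psi_0$.
\end{prop}
\begin{proof}
\emph{Step 1: Choice of the defining function.} Take $\rho=(e^{\kappa\rho_0}-1)/\kappa$ with $\kappa\geq1$, and let $N=\max_{\bom}K$. On $\p\Om$ we have $Du=D\varphi+KD\rho_0$. By convexity, $u_\nu\geq-\|D\varphi\|_{L^\infty}$ there, and $|Du|$ attains its maximum on $\p\Om$. So $L\le C_0(1+N^+)$ with $C_0$ independent of $\kappa$. It therefore suffices to reach a contradiction from
\[N\geq N_0(1+h)\]
for a large constant $N_0$. In this case $L\le2C_0N$.

Let $d=\operatorname{dist}(\cdot,\p\Om)$. In a layer $\{d<d_0(\kappa)\}$ we have $|D\rho|\geq c_0$ and $\Delta\rho\geq c_0\kappa$, with $c_0>0$ independent of $\kappa$. Every convex $C^2$ function $v$ satisfies $\Delta_qv\geq|Dv|^{q-2}\Delta v$. Thus, for $M\geq N/2$ and $N_0$ large, $v_M=\varphi+M\rho$ satisfies $\Delta_qv_M\geq(c_0N/4)^{q-2}c_0\kappa N/2$ in the layer. Fix $\kappa$ so large that
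\begin{equation}\label{barrier}
\Delta_qv_M\geq\Lambda L^{q-1}\quad\text{in }\{d<d_0\}.
\end{equation}
For $N/2\le M\le N$, define
\[A(M)=|\{K>M\}|,\qquad m(M)=\mathcal H^{n-1}(\p\Om\cap\{K>M\}),\qquad\delta(M)=\sup_{\{K>M\}}d .\]
Since $K|\rho|=\varphi-u$ and $|\rho|\geq cd$, we have $\delta(N/2)+A(N/2)\le C/N_0$. We may thus assume $\delta(N/2)<d_0$.

\emph{Step 2: From the interior to the boundary.} On $\{\zeta_M>0\}$ we have $D\zeta_M=Dv_M-Du$. The monotonicity of $|\xi|^{q-2}\xi$ and \eqref{barrier} give
\[\int\zeta_M\Delta_qu\geq\int\zeta_M\Delta_qv_M\geq\Lambda L^{q-1}\int\zeta_M .\]
Also $\|D\zeta_M\|_{L^1}\le CNA(M)$. By the Sobolev inequality,
\[\int f\zeta_M\le\|\mathbf E\|_{L^\infty}\|D\zeta_M\|_{L^1}+\|G\|_{L^n}\|\zeta_M\|_{L^{n/(n-1)}}\le CN^nA(M).\]
Now \eqref{cacc} yields, for $0<\tau<1$,
\begin{equation}\label{it1}
m(M+\tau N)\le C\tau^{-1}A(M).
\end{equation}

\emph{Step 3: From the boundary to the interior.} Suppose $\delta(M+\tau N)\le c_1\tau$, where $c_1$ is small. Let $x\in\Om$ satisfy $K(x)>M+\tau N$, and let $\bar x\in\p\Om$ be nearest to $x$. If $z\in\p\Om$ and $|z-\bar x|^2\le c_1\tau d(x)$, then $|x-z|^2\le4c_1\tau d(x)$. By \eqref{cap}, $K(x)-K(z)\le Cc_1\tau N\le\tau N$. So $K>M$ on this whole boundary cap, and in particular at $\bar x$. Consequently
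\begin{equation}\label{it2}
\big(\tau\,\delta(M+\tau N)\big)^{\frac{n-1}2}\le Cm(M),\qquad A(M+\tau N)\le C\delta(M+\tau N)\,m(M).
\end{equation}

\emph{Step 4: Iteration.} Put
\[M_j=(\tfrac34-2^{-j-2})N,\qquad\tau_j=2^{-j-4},\qquad Y_j=A(M_j)+\delta(M_j)^{\frac{n+1}2},\]
so that $M_{j+1}=M_j+2\tau_jN$. Apply \eqref{it1} at the level $M_j$ and \eqref{it2} at the level $M_j+\tau_jN$. We obtain
\[Y_{j+1}\le C_1^{j+1}Y_j^{1+\frac2{n-1}}\qquad\text{whenever }\delta(M_j)\le c_1\tau_j .\]
Choose $0<\theta\le2^{-(n+1)/2}$ with $C_1\theta^{2/(n-1)}\le1$. If $N_0$ is large, then $Y_0$ is small, and induction gives both $Y_j\le\theta^jY_0$ and $\delta(M_j)\le2^{-j}Y_0^{2/(n+1)}\le c_1\tau_j$. Hence $|\{K>3N/4\}|=0$. This is impossible, since $K$ is continuous with maximum $N$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

\begin{lem}[Gradient bound under subcritical growth]\label{sub}
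Let $u$ be as in Section \ref{S2}. If $f\le\dv\mathbf E+G$ with $\mathbf E\in C^1(\bom;\R^n)$ and $\|\mathbf E\|_{L^\infty}+\|G\|_{L^n}\le\sigma(h+L)$, then $L\le C(n,\Om,\varphi,\psi_0,\sigma)$.
\end{lem}
\begin{proof}
Proposition \ref{grad} with $\lambda=0$ gives $L\le C(1+h)$. Take $\rho=\rho_0$ and $M=0$ in \eqref{cacc} to get $\int_{\p\Om}(K^+)^n\le C+CL\sigma(CL)$. By \eqref{cap}, $\varphi(x)-u(x)\le C(1+K^+(z))$ for all $x\in\Om$ and $z\in\p\Om$. Also $u\le\max\varphi$. Therefore
\[L\le C(1+h)\le C+C(L\sigma(CL))^{1/n},\]
and the last term is $o(L)$.
\end{proof}

Besides the linear theory in \cite{GT}, we use three known results.
\begin{enumerate}
\item[(R1)] (\cite{TW2,S}) For positive $k\in C^\alpha(\bom)$, the problem $\det D^2u=k$, $u|_{\p\Om}=\varphi$ has a unique convex solution. Its $C^{2,\alpha}(\bom)$ norm is bounded in terms of $\Om,\varphi,\alpha$, $\min k$ and $\|k\|_{C^\alpha}$.
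\item[(R2)] (\cite[Theorem 1.2]{L3} for $n=2$; \cite[Theorem 1.4]{CGLWZ} for $n\geq3$) Let $u\in C^3(\bom)$ be convex, with $u|_{\p\Om}=\varphi$ and $C_0^{-1}\le\det D^2u\le C_0$. If $v\in W^{2,s}(\Om)$, $s>n$, and $U^{ij}D_{ij}v=\dv\mathbf H$, then $\|v\|_{C^\alpha(\bom)}\le C(\|v\|_{C^1(\p\Om)}+\|\mathbf H\|_{L^\infty})$. Here $\alpha\in(0,1)$ and $C$ depend only on $\Om,\varphi,C_0$.
\item[(R3)] (\cite[Proposition 2.4]{KLWZ}) Let $u$ be as in Section \ref{S2}, let $u^*$ be its Legendre transform, and let $(u^{*ij})=(D^2u^*)^{-1}$. In the variable $y=Du(x)$, for any $\Theta\in C^2(\R^n)$,
\[u^{*ij}D_{y_iy_j}\big(\log w+\Theta(y)\big)=f+\dv_x(D\Theta(Du)).\]
\end{enumerate}

\begin{lem}[Hessian determinant and higher order estimates]\label{reg}
Let $F\in C^2(\R^n)$ and let $a\geq0$ be Lipschitz. Assume that $a\equiv1$ or that $F$ is convex. Let $u\in W^{4,p}(\Om)$ be a solution with right-hand side $f=-\dv(aDF(Du))+G$, where $L+\|G\|_{L^p}\le R$. Then, for every $s<\infty$,
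\[C^{-1}\le w\le C,\qquad\|u\|_{W^{3,s}}\le C(s),\qquad\|u\|_{W^{4,\min\{p,r\}}}\le C'.\]
The constants $C$ and $C(s)$ depend on $F$ only through $\|F\|_{C^1(B_R)}$, and $C'$ only through $\|F\|_{W^{2,r}(B_R)}$.
\end{lem}
\begin{proof}
Write $f=-a\dv(DF(Du))+\tilde G$, where $\|\tilde G\|_{L^p}\le C$. The change of variables $y=Du(x)$ gives
\[\big\|\tilde G/\det(u^{*ij})^{1/n}\big\|_{L^n(Du(\Om))}=\|\tilde G\|_{L^n(\Om)}.\]
If $a\equiv1$, apply the Aleksandrov--Bakelman--Pucci estimate to (R3) with $\Theta=F$. If $F$ is convex, then $\dv(DF(Du))\geq0$, and we use $\Theta=0$ for the lower bound and $\Theta=(\max a)F$ for the upper bound. In both cases $|\log w|\le C$.

Since $p>n$, the Newtonian potential of $G$ has bounded gradient. So $f=\dv\mathbf H$ with $|\mathbf H|\le C$. By (R2) and (R1), $u$ is bounded in $C^{2,\alpha}(\bom)$. Hence $U$ is uniformly elliptic and H\"older continuous, and the $L^s$ theory for $D_i(U^{ij}D_jw)=\dv\mathbf H$ bounds $w$ in $W^{1,s}$. Changing variables gives $\|D^2F(Du)\|_{L^r(\Om)}\le C\|D^2F\|_{L^r(B_R)}$. So $f$ is bounded in $L^{\min\{p,r\}}$, and $w$ in $W^{2,\min\{p,r\}}$. The bounds for $u$ follow from the linear theory by differentiating $\log\det D^2u=-\log w$ once or twice along vector fields tangent to $\p\Om$, and recovering the pure normal derivatives from the equation.
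\end{proof}

\begin{lem}[Existence from a gradient bound]\label{deg}
Let $F_0,F_1\in C^2(\R^n)$ with $F_0$ convex, and let $a$ be Lipschitz with $a_0=\min a>0$. Assume $a\equiv1$ or $F_1=0$. For $0\le\theta\le1$, set
\[f_\theta[u]=-\dv\big((a_0+\theta(a-a_0))DF_0(Du)\big)+\theta\big(Q(x,u,Du)-\dv(DF_1(Du))\big).\]
If $L$ is bounded uniformly over all $\theta$ and all $W^{4,p}$ solutions with right-hand side $f_\theta$, then there is a $W^{4,p}$ solution for $\theta=1$.
\end{lem}
\begin{proof}
We follow the scheme of \cite{TW1,CW}. Consider the path of pairs (right-hand side, boundary value of $w$) given first by $(tf_0,\,t\psi+1-t)$ for $0\le t\le1$, and then by $(f_\theta,\psi)$ for $0\le\theta\le1$. On the first part the right-hand side is nonpositive, so Lemma \ref{sub} bounds $L$. By Lemma \ref{reg}, $\|w\|_{W^{2,p}}$ and $\|1/w\|_{L^\infty}$ are bounded along the whole path.

Fix $\alpha\in(0,1)$, and let $\mathcal D=\{v\in C^\alpha(\bom):v>1/R,\ \|v\|_{C^\alpha}<R\}$. For $v\in\overline{\mathcal D}$, solve $\det D^2u=1/v$, $u|_{\p\Om}=\varphi$ by (R1). Then solve the linear Dirichlet problem for $w\in W^{2,p}$ with coefficients $U^{ij}$ and the data of the path evaluated at $u$. The map $v\mapsto w$ is compact in $C^\alpha$ and jointly continuous in $v$ and the parameter. Its fixed points give $W^{4,p}$ solutions, so none lies on $\p\mathcal D$ when $R$ is large. At $t=0$ the map is the constant $1\in\mathcal D$. The Leray--Schauder degree is therefore $1$ along the whole path.
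\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $F_0^\e,F_1^\e$ be mollifications with $\e<1$, let $F^\e$ be their sum, and take $a\equiv1$. Since $F_0^\e$ is convex,
\[f_\theta[u]\le-\theta\dv(DF_1^\e(Du))+g\,\sigma(h+L),\qquad|DF_1^\e(Du)|\le\sigma(L).\]
Lemma \ref{sub} bounds $L$ independently of $\theta$ and $\e$. Lemma \ref{deg} gives solutions $u_\e$, and Lemma \ref{reg} bounds them in every $W^{3,s}$. A subsequence converges in $C^2(\bom)$ to a uniformly convex function $u$, and $w_\e\rightharpoonup w$ in $W^{1,s}$.

The maps $Du_\e$ and $Du$ are injective, with Jacobians bounded below. Hence, for any continuous vector field $V$,
\[\limsup_{\e\to0}\|DF^\e(Du_\e)-DF(Du)\|_{L^1(\Om)}\le C\|V-DF\|_{L^1(B_R)},\]
and the right side can be made arbitrarily small. So we can pass to the limit in the equation, which proves (i). Under (ii), the $u_\e$ are also bounded in $W^{4,\min\{p,r\}}$. Under (iii), $u\in C^3(\bom)$ gives $f\in C^\alpha(\bom)$, and Schauder theory gives $w\in C^{2,\alpha}(\bom)$ and $u\in C^{4,\alpha}(\bom)$.
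\end{proof}

\section{Proofs of Theorems \ref{T2}(i) and \ref{T4}}\label{S5}

By Lemma \ref{deg} and the limiting argument above, it suffices to bound $L$ for the family $f_\theta$. Proposition \ref{grad} will reduce this to a bound for $H=\min_{\p\Om}\varphi-\min_{\bom}u$, because $h\le H+C$. For $0<t<H$, let $S_t=\{u<\min u+t\}\Subset\Om$. Let $P(t)$ be the perimeter of $S_t$, and put $\mu(t)=|S_t\setminus S_{t/2}|/P(t)$.

\begin{lem}[Sublevel sets]\label{level}
Let $F\in C^2(\R^n)$ and suppose $f\le-\dv(DF(Du))+G$ with $G\geq0$. Let $\Phi\geq0$ be convex and nondecreasing. Then, for $0<t<H$,
\begin{gather}
\int_{S_t}DF(Du)\cdot Du\le n|S_t|+t\int_{S_t}G,\label{l1}\\
|S_t|\le CP(t),\qquad\int_{S_t}g\le CP(t),\qquad\int_{S_t}|Du|\le tP(t),\label{l2}\\
\mu(t)\,\Phi\Big(\frac{2^{-n}t}{\mu(t)}\Big)\le\frac1{P(t)}\int_{S_t}\Phi(|Du|),\qquad\sum_{k\geq0}\mu(2^{-k}t)\le C(\Om).\label{l3}
\end{gather}
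\end{lem}
\begin{proof}
Lemma \ref{comp} with $v=\max\{u,\min u+t\}$ gives \eqref{l1}. The isoperimetric inequality $|S_t|^{1-1/n}\le CP(t)$, H\"older's inequality, the coarea formula and the monotonicity of $P$ give \eqref{l2}.

By convexity, $S_{t/2}$ contains a translate of $\frac12S_t$. Hence
\[\int_{S_t\setminus S_{t/2}}|Du|\geq\tfrac t2P(t/2)\geq2^{-n}tP(t),\]
and Jensen's inequality gives the first part of \eqref{l3}. Finally, the isoperimetric inequality gives $\mu(t)\le C(|S_t|^{1/n}-|S_{t/2}|^{1/n})$, and these bounds telescope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
Mollification with an even kernel preserves the assumptions on $F$, so we may take $F=F_0\in C^2$. We have $f_\theta\le-\dv(DF(Du))+\Lambda|Du|+g$, and Proposition \ref{grad} with $\lambda=0$ gives $L\le C(1+h)$. By convexity, $DF(\xi)\cdot\xi\geq\Phi(|\xi|)-C$. So \eqref{l1} and \eqref{l2} give
\[\int_{S_t}\Phi(|Du|)\le Ct^2P(t)\qquad\text{for }1\le t<H .\]
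For $1\le2^k<H$, put $y_k=2^{k-2}/\mu(2^k)$. Then \eqref{l3} gives $\Phi(y_k)/y_k\le C_12^k$, where we take $C_1\geq\Phi(1)$.

The quotient $\Phi(y)/y$ is nondecreasing and unbounded. Hence the numbers $Y_k=\sup\{y:\Phi(y)/y\le C_12^k\}$ lie in $[1,\infty)$ and tend to infinity. Since $y_k\le Y_k$, the second part of \eqref{l3} shows that $\sum_{2^k<H}2^k/Y_k\le C$. On the other hand,
\[\infty=\int_{Y_0}^\infty\frac{\Phi(y)}{y^3}\,dy\le\sum_{k\geq0}C_12^{k+1}\int_{Y_k}^{Y_{k+1}}\frac{dy}{y^2}\le2C_1\sum_{k\geq0}\frac{2^k}{Y_k}.\]
Therefore $H$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $F_0=|\xi|^q/q$ and $F_1=0$; note that $F_0\in W^{2,r}_{\loc}$ for some $r>n$. If $q<n$, we mollify $F_0$. Then $f_\theta\le CL^{q-1}+g\sigma(h+L)$, and Lemma \ref{sub} applies.

If $q\geq n$, then $F_0\in C^2$ and
\[f_\theta\le-a_0\Delta_qu+C|Du|^{q-1}+g\,\sigma(h+L).\]
Proposition \ref{grad} with $\lambda=a_0$ gives $L\le C(1+h)$. For $H\geq1$, \eqref{l1}, \eqref{l2} and Young's inequality give
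\[\int_{S_t}|Du|^q\le C\big(1+t^q+t\sigma(CH)\big)P(t).\]
Fix an integer $J$. If $H$ is large depending on $J$, then $1+t\sigma(CH)\le t^q$ for $t=2^{-k}H$, $1\le k\le J$. At these $J$ levels, \eqref{l3} with $\Phi(y)=y^q$ gives $\mu(t)\geq c$, with $c$ independent of $J$. For large $J$ this contradicts the second part of \eqref{l3}. Hence $H$ is bounded.
\end{proof}

\section{Proofs of Theorems \ref{T2}(ii) and \ref{T3}}\label{S6}

In this section $\Om=B_1$, $\varphi=0$, $\psi$ is a constant, and $u$ is a solution. On $\p B_1$ we have $U^{\nu\nu}=u_\nu^{n-1}$ and, by convexity, $u_\nu\geq h/2$. For convex $\phi\in C^2(\overline{B_1})$ vanishing on $\p B_1$, identity \eqref{ibp} gives
\begin{equation}\label{tests}
\int_{B_1}f|\phi|\le\psi\int_{\p B_1}u_\nu^{n-1}\phi_\nu,\qquad\psi\int_{\p B_1}u_\nu^n=n|B_1|+\int_{B_1}f|u| .
\end{equation}
Put
\[\xi_0=Du(0),\qquad\ell_0(x)=u(0)+\xi_0\cdot x,\qquad e(x)=x\cdot(Du(x)-\xi_0).\]
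Then $0\le u-\ell_0\le e$, the function $e$ is nondecreasing along rays, and $\int_{\p B_R}e=R\int_{B_R}\Delta u$. The mean value inequality and the convexity of $u-\ell_0$ give, for $0<R<R'\le1$,
\begin{equation}\label{osc}
\sup_{B_R}|Du-\xi_0|\le\frac C{(R'-R)^{n+1}}\int_{B_{R'}}e\le\frac C{(R'-R)^{n+1}}\int_{B_{R'}}\Delta u .
\end{equation}

\subsection{Large drifts in the plane}
\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\Psi(t)=1+\max_{|\xi|\le t}|DF|$. Since $F$ is convex or concave, the assumption gives $\int_1^\infty\Psi(t)t^{-2}dt<\infty$. In particular $\Psi(t)\le C(1+t)$. Fix a radial function $0\le\eta\in C_c^\infty(B_1)$ with
\[\eta\geq1\ \text{ in }B_{3/4},\qquad\eta\le1\ \text{ outside }B_{3/16},\qquad\Gamma:=\int_{B_{3/16}}\eta|x|^2\geq4000 .\]
Take $\bb=\beta\eta x$ and $c=\beta$, where $\beta\geq1$ is large. Suppose that $u$ is a solution. Along $u$,
\[Q=\beta(1+\eta e+\eta\,x\cdot\xi_0).\]
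Let $\omega(R)=1+\sup_{B_R}|Du|$, and let $\mathbf n$ be a unit vector with $\xi_0=|\xi_0|\mathbf n$. All constants below are independent of $\beta$ and $u$.

\emph{Step 1: $\omega(1/2)\le Ch/\beta$.} Put $T=\|u_\nu\|_{L^2(\p B_1)}$ and $X=\beta(1+|\xi_0|+\int\eta e)$. Then $h\le CT$, $\int|Q|\le CX$, and
\[\int|Du|^2\le h\int_{\p B_1}u_\nu\le ChT .\]
The function $\phi=(|x|^2-1)(1+\mathbf n\cdot x/8)$ is convex. Since $\eta$ is radial, $\int Q|\phi|\geq X/C$. Using \eqref{tests} and integrating the terms containing $F$ by parts, we get
\[X\le C(1+T),\qquad T^2\le C+ChX+ChT .\]
Since $X\geq\beta$, for large $\beta$ these give $X\le CT$ and $T\le Ch$. The claim now follows from \eqref{osc}.

\emph{Step 2: A family of competitors.} For $0<m<h/2$, let $u_m$ be the supremum of those tangent planes of $u$ whose slope is at least $m$. Then $u_m$ is convex and $u_m\le u$. Equality holds where $|Du|\geq m$, and in particular near $\p B_1$. If $|Du(x)|<m$, the tangent plane at the nearest point where $|Du|=m$ shows that $u(x)-u_m(x)\le2m$. Evaluating each tangent plane at distance $\varrho$ from $x$ in the direction of its gradient gives
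\begin{equation}\label{gap}
u(x)-u_m(x)\geq m\varrho-\Big(\sup_{B_\varrho(x)}u-u(x)\Big)\qquad\text{if }B_\varrho(x)\subset B_1 .
\end{equation}

We claim that if $v$ is convex, $u_m\le v\le u$, and $\zeta=u-v$, then
\begin{equation}\label{load}
\int Q\zeta\le2\pi+2\pi\Psi(m)\sup\zeta .
\end{equation}
For concave $F$ this is immediate from Lemma \ref{comp}. For convex $F$, it suffices to show that $\int_{\{|Du|<m\}}\dv(DF(Du))\le2\pi\Psi(m)$. Let $\tilde F$ be the supremum of the tangent planes of $F$ at points of $B_m$. It is convex and $\Psi(m)$-Lipschitz, and it equals $F$ in $B_m$. For its mollifications, $\dv(D\tilde F^\e(Du))$ is nonnegative and has integral at most $2\pi\Psi(m)$ over $B_1$. Fatou's lemma finishes the proof of the claim.

\emph{Step 3: $\omega(1/4)\le C\omega(1/8)$.} Put $m_0=\omega(1/8)$ and $E_m=\{x\in B_{1/2}:e(x)\le m\}$. This set is star-shaped about $0$. Let $m_0\le m\le2\omega(1/2)$ and $\theta=1/(4m)$. By Step 1, $48m<h/2$ when $\beta$ is large.

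For $x'\in E_m$, $x=(1-\theta)x'$ and $|z|\le\theta/8$, convexity gives
\[u(x+z)\le(1-\theta)u(x')+\theta u(z/\theta),\qquad u(x)\geq u(x')-\theta x'\cdot Du(x').\]
Since $u(x')\geq\ell_0(x')$ and $u(z/\theta)\le u(0)+m_0$, it follows that
\[u(x+z)-u(x)\le\theta(e(x')+m_0)\le2m\theta .\]
By \eqref{gap}, $u-u_{48m}\geq6m\theta-2m\theta=1$ on $(1-\theta)E_m$.

Apply \eqref{load} with slope $48m$ and $v=\max\{u_{48m},u-1\}$. Then $0\le\zeta\le1$, and $\zeta=1$ on all of $E_m$ except a set of area at most $1/m$. Hence
\[\beta\,\frac m2\Big(|E_m\setminus E_{m/2}|-\frac1m\Big)-C\beta m_0\le C\Psi(48m),\]
which gives
\[|E_m\setminus E_{m/2}|\le C\,\frac{\Psi(48m)+m_0}m .\]
This also holds for $m>2\omega(1/2)$, because the set is then empty. For $A\geq1$, summing over $m=2^kAm_0$ with $k\geq1$ gives
\[|B_{1/2}\setminus E_{Am_0}|\le C\int_A^\infty\frac{\Psi(t)}{t^2}\,dt+\frac CA .\]
Fix $A$ so that the right side is less than the area of $B_{1/2}\cap\{x_1>3/8\}$. Then the convex hull of $E_{Am_0}$ contains $B_{3/8}$. So $0\le u-\ell_0\le Am_0$ in $B_{3/8}$, and $\omega(1/4)\le(1+8A)m_0$.

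\emph{Step 4: Contradiction.} Let $\omega=\omega(1/4)$ and $m=512\omega$. By Step 1, $m<h/2$ for large $\beta$. By \eqref{gap} with $\varrho=1/16$, we have $u-u_m\geq31\omega$ in $B_{3/16}$. The affine function
\[\ell(x)=u(0)-4\omega(2+\mathbf n\cdot x)\]
satisfies $u-\ell\geq3\omega$ in $B_1$ and $u-\ell\le13\omega$ in $B_{3/16}$. Take $v=\max\{u_m,\ell\}$ in \eqref{load}. Then $0\le\zeta\le2m$ in $B_1$, and $\zeta=u-\ell$ in $B_{3/16}$.

In $B_{3/16}$ we have $|u-u(0)|\le\omega|x|$. Since $\eta$ is radial,
\[\int\eta\,(x\cdot\xi_0)\,\zeta\geq|\xi_0|\,(2\omega\Gamma-\omega\Gamma-2\pi m)\geq\omega|\xi_0| .\]
Together with \eqref{osc}, this gives
\[\int Q\zeta\geq\frac{\beta\omega}C\Big(1+|\xi_0|+\int_{B_{3/16}}e\Big)\geq\frac{\beta\omega m_0}C .\]
On the other hand, \eqref{load} and Step 3 give $\int Q\zeta\le C\omega^2\le C\omega m_0$. Thus $\beta\le C$, and there is no solution for large $\beta$.
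\end{proof}

\subsection{Concave Lagrangians}
\begin{prop}[Nonexistence at and above the critical exponent]\label{concave}
Let $\gamma<0$ and $q\geq n\geq2$. If $\e>0$ is small, then \eqref{model} with $\bb=0$, $c=0$, $\Om=B_1$, $\varphi=0$ and $\psi=\e$ has no solution.
\end{prop}
\begin{proof}
Suppose $u$ is a solution. Since $f=|\gamma|\Delta_qu\geq0$, we have $w\le\e$. The comparison principle then gives $h\geq\e^{-1/n}/2\geq16$.

Let $\vartheta(R)=\sup_{B_R}|Du-\xi_0|$. The injective map $x\mapsto Du-\xi_0+\vartheta(R)x$ sends $B_R$ into $B_{2\vartheta(R)}$, and its Jacobian is at least $\vartheta(R)\tr U$. Hence $\int_{B_R}\tr U\le C\vartheta(R)^{n-1}$. Using a cutoff function in \eqref{ibp}, we get
\begin{equation}\label{loc}
\int_{B_R}\Delta_qu\le\frac{C\e}{(R'-R)^2}\,\vartheta(R')^{n-1},\qquad0<R<R'<1 .
\end{equation}

\emph{Step 1: $\vartheta(1/2)\le h/16$.} We have $\Delta_qu\geq\sum_i|D_iu|^{q-2}D_{ii}u$. On a chord parallel to the $i$-th axis, the integral of the $i$-th term is at least $C^{-1}(\int D_{ii}u)^{q-1}$. Jensen's inequality then gives
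\[\Big(\int_{B_{3/4}}\Delta u\Big)^{q-1}\le C\int_{B_{3/4}}\Delta_qu .\]
By convexity $\vartheta(7/8)\le Ch$. So \eqref{osc}, \eqref{loc} and $q\geq n$ give $\vartheta(1/2)\le C\e^{1/(q-1)}h$.

\emph{Step 2: $|Du|\geq h/16$ in $B_{1/2}$.} Otherwise $|Du|\le h/4$ throughout $B_{1/2}$, by Step 1. By (R3), the function $\log w-|\gamma||Du|^q/q$ attains its maximum on $\p B_1$, where $|Du|\geq h/2$. Hence $w\le\e\exp(-h^q/C)$ in $B_{1/2}$, and
\[|B_{1/2}|=\int_{B_{1/2}}w\det D^2u\le C\e h^n\exp(-h^q/C)\le C\e .\]
This is false for small $\e$.

\emph{Step 3: Contradiction.} Now $\Delta_qu\geq(h/16)^{q-2}\Delta u$ in $B_{1/2}$. If $n=2$, then $\Delta u=\tr U$, so $U^{ij}D_{ij}(w-|\gamma||x|^2/2)\geq0$ in $B_{1/2}$. This gives $w(0)\le\e-|\gamma|/8<0$, which is impossible.

If $n\geq3$, then \eqref{osc} and \eqref{loc} give
\[\frac{\vartheta(R)}h\le\frac{C\e}{(R'-R)^{n+3}}\Big(\frac{\vartheta(R')}h\Big)^{n-1},\qquad\tfrac14\le R<R'\le\tfrac12 .\]
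Thus $y_j=\vartheta(\frac14+2^{-j-2})/h\le1$ satisfies $y_{j+1}\le C\e\,2^{(n+3)j}y_j^2$. For small $\e$ this forces $y_j\to0$. So $u$ is affine in $B_{1/4}$, contradicting uniform convexity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Take $F=\gamma|\xi|^q/q$, which lies in $W^{2,r}_{\loc}$ for some $r>n$. If $\gamma\geq0$ or $q<n$, then Theorem \ref{T1} gives a solution whenever $n\geq3$ or $\bb\equiv0$. If $\gamma<0$ and $q\geq n$, then Proposition \ref{concave} gives nonexistence already with $\bb\equiv0$.

It remains to consider drifts in the plane. Theorem \ref{T2}(i) applies when $\gamma>0$ and $q\geq2$. Theorem \ref{T2}(ii) applies when $\gamma=0$ or $q<2$.
\end{proof}

\section{Critical growth in $u$ and nonuniqueness}\label{S7}

\begin{prop}[Sharpness of the growth condition on $Q$]\label{zgrowth}
Let $F=0$ and $Q=\beta|z|^{n-1}$. For large $\beta$, problem \eqref{P} with $\Om=B_1$, $\varphi=0$ and $\psi=1$ has no solution.
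\end{prop}
\begin{proof}
A solution satisfies $w\le1$, hence $h\geq1/2$. By convexity, $|u(x)|\geq h(1-|x|)/2$. Apply \eqref{tests} with $\phi=|x|^2-1$ and use H\"older's inequality to get
\[\beta h^{n-1}\le C\int_{\p B_1}u_\nu^{n-1}\le C\Big(\int_{\p B_1}u_\nu^n\Big)^{\frac{n-1}n}\le C(\beta h^n)^{\frac{n-1}n}\qquad\text{for }\beta\geq1 .\]
Hence $\beta\le C$.
\end{proof}

\begin{prop}[Nonuniqueness]\label{nonuniq}
For all $n\geq2$, $q>1$ and $\gamma\in\R$, there are smooth $\bb$ and $c$ on $\overline{B_1}$ such that \eqref{model} has two distinct smooth, uniformly convex solutions with the same boundary values of $u$ and $w$.
\end{prop}
\begin{proof}
Write $\mathcal E[u]=U^{ij}D_{ij}w+\gamma\Delta_qu$, and let $u_1=3x_1+|x|^2/2$. Choose a smooth radial function $w_2$ with $\frac14\le w_2\le1$, $w_2(0)=\frac12$, and $w_2=1$ on $\p B_1$. The value of $\Delta w_2(0)$ can be prescribed freely. Define $u_2$ by $u_2=u_1$ on $\p B_1$ and
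\[Du_2=3e_1+k(x)x,\qquad k(x)^n=\int_0^1\frac{nt^{n-1}}{w_2(tx)}\,dt .\]
The function $k$ is smooth and radial, with $1<k\le2$. So $u_2$ is smooth and uniformly convex, and $\det D^2u_2=1/w_2$. Neither $Du_1$ nor $Du_2$ vanishes on $\overline{B_1}$.

Since $D^2u_2(0)=2^{1/n}I$, the value $\mathcal E[u_2](0)$ equals $2^{(n-1)/n}\Delta w_2(0)$ plus a constant independent of $w_2$. Choose $\Delta w_2(0)$ so that $\mathcal E[u_2](0)=\mathcal E[u_1](0)$. Then $\mathcal E[u_2]-\mathcal E[u_1]=x\cdot V(x)$ for a smooth vector field $V$. Since $Du_2-Du_1=(k-1)x$, both functions solve \eqref{model} with $\bb=V/(k-1)$ and $c=\mathcal E[u_1]-\bb\cdot Du_1$.
\end{proof}

\end{document}
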